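\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\FM}{\mathbb F}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\QM}{\mathbb Q}
\newcommand{\OC}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spg}{\mathfrak{sp}}
\newcommand{\sg}{\mathfrak s}
\newcommand{\zg}{\mathfrak z}
\newcommand{\nn}{\mathfrak n}
\newcommand{\qg}{\mathfrak q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
We show that every Hessenberg variety over the enhanced nilpotent cone, or over its cyclic analogue, has an affine paving, and that this fails once a second vector or a covector is added. We also pave the Hessenberg varieties of a class of orbits in the exotic nilpotent cone of $Sp_{2n}$, which includes all orbits when $n\le 6$.
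\end{abstract}

\title{Affine pavings of enhanced and exotic Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Notation and Results}

We work with reduced varieties over an algebraically closed field $\FM$ of any characteristic. An affine paving of $X$ is a partition into subvarieties $X_1,\dots,X_t$, each isomorphic to an affine space, such that every union $X_1\cup\dots\cup X_k$ is closed. Let $G$ be a connected reductive group, $M$ a $G$-module and $m\in M$. To a parabolic subgroup $Q\subset G$ and a $Q$-stable subspace $H\subset M$ we attach the \emph{Hessenberg variety}
\[ X_G(m,H)=\{gQ\in G/Q \mid g^{-1}m\in H\}, \]
which is the fiber over $m$ of the proper map $G\times_QH\to M$. We call $m$ \emph{pavable} if $X_G(m,H)$ has an affine paving for every $Q$ and every $H$. The empty variety counts as paved.

Take first $G=GL(V)$ and $M=V\oplus\gl(V)$. The basic Hessenberg varieties of $(v,x)$ are the varieties of partial flags $(W_i)$ of fixed dimensions satisfying
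\begin{equation}\label{hess}
v\in W_j,\qquad x(W_i)\subset W_{h(i)}\ \text{ for all } i,
\end{equation}
where $h$ is a nondecreasing function. The pairs with $x$ nilpotent form the enhanced nilpotent cone of \cite{AH,Tr}. For such pairs and for $h(i)=i-1$, affine pavings were constructed by Mautner \cite{Ma}, answering a question left open in \cite{AHcor}. For $v=0$ and arbitrary $x$ and $h$, they were constructed by Tymoczko \cite{Ty}. Our main theorem contains both existence statements.

\begin{thm}\label{main}
A pair $(v,x)\in V\oplus\gl(V)$ is pavable whenever $v$ lies in a single generalized eigenspace of $x$. In particular, every point of the enhanced nilpotent cone is pavable.
\end{thm}

We deduce this from a graded version. Let $\Gamma$ be an abelian group, let $\gamma\in\Gamma$, and let $V=\bigoplus_{\alpha\in\Gamma}V_\alpha$ be finite-dimensional. Put
\begin{equation}\label{graded}
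G=\prod_\alpha GL(V_\alpha),\qquad M=V_0\oplus\bigoplus_\alpha\Hom(V_\alpha,V_{\alpha+\gamma}).
\end{equation}
When $\Gamma=\ZM/e$ and $\gamma=1$, the pairs $(v,x)\in M$ with $x$ nilpotent form the enhanced cyclic nilpotent cone of \cite{Jo,BB}.

\begin{thm}\label{cyclic}
In the setting \eqref{graded}, every $(v,x)\in M$ with $x$ nilpotent is pavable.
\end{thm}

For complete flags of subrepresentations of the cyclic quiver, with no vector, pavings were found by Sauter \cite{Sa}.

It is natural to ask for the same conclusion with any number of vectors and covectors. This is false, and Theorem~\ref{main} already covers the whole range in which it holds.

\begin{thm}\label{sharp}
Let $G=GL(V)$ with $\dim V\ge 11$, and let $M=V^{\oplus r}\oplus(V^*)^{\oplus s}\oplus\gl(V)$. All elements of $M$ with nilpotent last component are pavable if and only if $r+s\le1$. If $r+s\ge2$, some such element has a Hessenberg variety with an irreducible component that dominates an elliptic curve.
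\end{thm}

The method also applies to Kato's exotic nilpotent cone \cite{Ka}. Let $V$ be symplectic of dimension $2n$, let $G=Sp(V)$, and let $M=V\oplus\sg$, where
\[ \sg=\{x\in\End(V)\mid \langle xu,u\rangle=0\text{ for all }u\in V\}\cong\Lambda^2V. \]
The cone consists of the pairs $(v,x)$ with $x$ nilpotent. The exotic Springer fibers are the Hessenberg varieties for which $Q$ is a Borel subgroup and $H$ is the sum of the positive weight spaces. Each point of the cone has a type, which is a bipartition $(\mu;\nu)$ of $n$; see \cite[\S6]{AH} and \S\ref{exoticform}. Let $\ell$ be the number of parts of $\lambda=\mu+\nu$, and put $\delta_i=\nu_i-\mu_i$ for $1\le i\le\ell$.

Say that $(\mu_i,\nu_i)$ dominates $(\mu_j,\nu_j)$ if $\mu_i\ge\mu_j$ and $\nu_i\le\nu_j$. Among the pairs with $\mu_i>0$, consider the maximal ones, and let $I$ contain exactly one index for each distinct maximal pair. We call $(\mu;\nu)$ \emph{balanced} if some integer $c$ satisfies
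\begin{equation}\label{bal}
\begin{aligned}
c&\ge\delta_i-1 \quad(i\in I), &\qquad c&\le\nu_i-\mu_j\quad(i,j\in I,\ i<j),\\
c&\ge\delta_j-2 \quad(j\notin I), & c&\le\delta_i+|\lambda_i-\lambda_j|+1\quad(i\in I,\ j\notin I).
\end{aligned}
\end{equation}

\begin{thm}\label{exotic}
Every point of balanced type in the exotic nilpotent cone is pavable. The type is balanced if $v=0$, if $\ell\le2$, or if $\lambda_1-\lambda_\ell\le3$. In particular, every point is pavable when $n\le6$.
\end{thm}

Saunders and Wilbert \cite{SW} paved the exotic Springer fibers with $\ell=1$, and Antor \cite{An} paved their analogues in type $F_4$. In characteristic $2$, Kato's equivariant bijection $(v,x)\mapsto\langle\,\cdot\,,v\rangle v+x$ from $M$ to $\spg(V)$ identifies the exotic Springer fibers with the Springer fibers of $\spg_{2n}$ \cite{Ka2}. The paving question for the latter was studied by Kim \cite{Ki}. Theorem~\ref{exotic} answers it for $n\le6$.

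We leave three questions open. We do not know whether the hypothesis on $v$ in Theorem~\ref{main} can be dropped. We do not know whether all unbalanced exotic orbits are pavable; these first occur for $n=7$, for example $((1,1,1);(4))$. Finally, the examples for Theorem~\ref{sharp} do not have $h(i)=i-1$, so they do not decide the case of two vectors for that particular function.

As in \cite{Ma}, the pavings yield parity sheaves. Let $\FM=\mathbb C$, let $k$ be a field or a complete discrete valuation ring, and use the constant pariversity.

\begin{cor}
Each orbit closure in the enhanced cyclic nilpotent cone is the support of a $G$-equivariant parity sheaf with coefficients in $k$, unique up to isomorphism and shift.
\end{cor}

\begin{proof}
There are finitely many orbits, by Lemma~\ref{normal}. The stabilizer of $m=(v,x)$ is the group of invertible elements of $1+\mathfrak a$, where $\mathfrak a=\{A\in\g\mid [A,x]=0,\ Av=0\}$ is an associative algebra. It is therefore connected, and its reductive quotient is a product of general linear groups. Hence equivariant local systems on orbits are constant, with free equivariant cohomology in even degrees. Uniqueness follows from \cite[Thm.~2.12]{JMW}.

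For existence, grade $M$ as in Lemma~\ref{grading}. Let $P$ be the parabolic subgroup with Lie algebra $\bigoplus_{d\ge0}\g(d)$, and let $H=\bigoplus_{d\ge0}M(d)$. By part (3) of that lemma, $Pm$ is dense in $H$. So $\pi:G\times_PH\to M$ is a proper map from a smooth variety onto $\overline{Gm}$. Its fibers are paved by Theorem~\ref{cyclic}, so $\pi_*\underline k$ is a parity complex. One of its indecomposable summands has support $\overline{Gm}$.
\end{proof}

\section{Construction of the Pavings}

We follow the outline of \cite{DLP} and \cite{Ma}: pass to the fixed points of a torus, then remove a line from $\ker x$, as in Spaltenstein's induction \cite{Sp}. We make two changes. The induction runs over graded spaces, where all stable subspaces $H$ can be handled at once. We also perturb the grading of \cite{AH} so that it separates the Jordan blocks.

\subsection{}
Let $G$ be connected reductive, and let $M=M'\oplus M''$ be a sum of two $G$-modules with no common weight. Every subspace stable under a maximal torus is then the sum of its intersections with $M'$ and $M''$. A rational cocharacter $\chi$ gives a grading $\g=\bigoplus_{d\in\QM}\g(d)$. We grade $M=\bigoplus_d M(d)$ by the weights of $\chi$, shifted by one constant on $M'$ and another on $M''$. Let $P=LR$ be the parabolic subgroup with Lie algebra $\bigoplus_{d\ge0}\g(d)$, where $L$ is the centralizer of $\chi$ and $R$ is the unipotent radical.

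The next statement is a finite-dimensional form of an argument of Goresky, Kottwitz and MacPherson \cite[\S3]{GKM}. It requires no smoothness of the fixed points.

\begin{prop}\label{reduce}
Suppose that $L$ is a product of general linear groups, that $m\in M(0)$, and that $\g(d)m=M(d)$ for all $d>0$. If $m$ is pavable for the action of $L$ on $M(0)$, then it is pavable for the action of $G$ on $M$.
\end{prop}

\begin{proof}
Let $X=X_G(m,H)$. The finitely many $P$-orbits on $G/Q$ can be ordered so that the initial unions are closed. It is thus enough to pave $X\cap\OC$ for one orbit $\OC$. After conjugating $(Q,H)$, we may assume that $\OC=PQ/Q$ and that $Q$ contains a maximal torus through which $\chi$ factors. Then $H$ is graded and $L\cap Q$ is parabolic in $L$.

Consider the projection $p:\OC\to L/(L\cap Q)$. For $l\in L$ and $u\in R$, the degree zero component of $u^{-1}l^{-1}m$ is $l^{-1}m$. So $p$ maps $X\cap\OC$ into $X_L(m,H(0))$, which is paved by hypothesis. We will show that $X\cap p^{-1}(C)$ is an affine space for each cell $C$.

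Vector bundles on $C$ are trivial by the Quillen--Suslin theorem \cite{Qu}, and their extensions split. Hence $C\to L/(L\cap Q)$ lifts to a morphism $c\mapsto l_c\in L$. Put $m_c=l_c^{-1}m\in H(0)$. Let $\nn$ be the sum of the root spaces of $R$ that are not in $\qg=\operatorname{Lie}Q$. Let $u:\nn\to R$ be the product of the corresponding root homomorphisms, in a fixed order. Then $(c,y)\mapsto l_cu(y)Q$ is an isomorphism $C\times\nn\to p^{-1}(C)$. Under it, $X\cap p^{-1}(C)$ is the zero set of
\[ \Phi(c,y)=u(y)^{-1}m_c\bmod H\ \in\ \bigoplus_{d>0}M(d)/H(d). \]
By equivariance under $\chi$, the component $\Phi_d$ is weighted homogeneous of degree $d$ in the components $y_{d'}\in\nn(d')$ of $y$. Therefore
\[ \Phi_d(c,y)=-y_dm_c+\Psi_d\bigl(c,(y_{d'})_{d'<d}\bigr) \]
for some morphism $\Psi_d$.

We have $\g(d)m_c=M(d)$, $\g(d)=\nn(d)\oplus\qg(d)$ and $\qg(d)m_c\subset H(d)$. So $y_d\mapsto y_dm_c$ is a surjection from $\nn(d)$ to $M(d)/H(d)$ for every $c$. As a map of vector bundles on $C$ it splits, and its kernel is trivial of some rank $k_d$. Solving the equations $\Phi_d=0$ in increasing order of $d$ identifies the zero set with $C\times\prod_d\mathbb A^{k_d}$.
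\end{proof}

\subsection{}
Now let $G$ and $M$ be as in \eqref{graded}, and let $m=(v,x)$ with $x$ nilpotent. We need a version of the normal forms of \cite{AH,Tr,Jo} in which $v$ meets as few Jordan blocks as possible.

\begin{lem}\label{normal}
There are a decomposition $V=J_1\oplus\dots\oplus J_\ell$, with $J_i=\FM[x]g_i$ of dimension $\lambda_i$ and $g_i$ homogeneous, a subset $I\subset\{1,\dots,\ell\}$, and integers $\mu_i,\nu_i\ge0$ with $\mu_i+\nu_i=\lambda_i$, such that:
\begin{enumerate}
\item $v=\sum_{i\in I}x^{\nu_i}g_i$, and $\mu_i>0$ for $i\in I$;
\item $\mu_i\ge\mu_j$ and $\nu_i\ge\nu_j$ for $i<j$, and both inequalities are strict if $i,j\in I$;
\item if $\mu_j>0$, then $\mu_i\ge\mu_j$ and $\nu_i\le\nu_j$ for some $i\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
The usual construction of a Jordan basis can be carried out with homogeneous vectors. Choose such a decomposition for which the set $I$ of blocks where $v$ has a nonzero component is as small as possible. Number the blocks so that $\lambda_1\ge\lambda_2\ge\cdots$. For $i\in I$, the component of $v$ in $J_i$ is $x^{\nu_i}$ times a homogeneous generator, which we take as $g_i$. With $\mu_i=\lambda_i-\nu_i$, this gives (1).

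Suppose that $i\ne j$ lie in $I$, with $\mu_i\ge\mu_j$ and $\nu_i\le\nu_j$. The vector $g_i+x^{\nu_j-\nu_i}g_j$ is homogeneous and is killed by $x^{\lambda_i}$. Using it in place of $g_i$ removes $j$ from $I$, contrary to minimality. This proves (2) for indices in $I$.

For $t\ge0$ put
\[ \varphi(t)=\max\bigl(\{0\}\cup\{\min(\mu_i,t-\nu_i)\mid i\in I\}\bigr). \]
Both $\varphi(t)$ and $t-\varphi(t)$ are nonnegative and nondecreasing. By the previous paragraph, $\varphi(\lambda_i)=\mu_i$ for $i\in I$. Setting $\mu_j=\varphi(\lambda_j)$ and $\nu_j=\lambda_j-\mu_j$ for all $j$ gives (2) and (3).
\end{proof}

In the situation of (3), the assignment $g_i\mapsto x^{\nu_j-\nu_i}g_j$ defines an $\FM[x]$-linear map
\begin{equation}\label{move}
J_i\to J_j,\qquad x^{\nu_i}g_i\mapsto x^{\nu_j}g_j .
\end{equation}
When $\Gamma=0$, these maps show that $v$ is conjugate to $\sum_jx^{\nu_j}g_j$ under the centralizer of $x$. So $(\mu;\nu)$ is then the type of $(v,x)$ in the sense of \cite{AH}. By (2) and (3), $I$ is a set of the kind used in \eqref{bal}.

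A $\QM$-grading $V=\bigoplus_d V(d)$ compatible with the $\Gamma$-grading defines a rational cocharacter of $G$. Let $M(d)$ consist of the pairs $(v',x')\in M$ with $v'$ of degree $d$ and $x'$ of degree $d+1$.

\begin{lem}\label{grading}
The $\QM$-grading can be chosen so that:
\begin{enumerate}
\item $m\in M(0)$;
\item $\dim(\ker x\cap V(d))\le1$ for all $d$;
\item $\g(d)m=M(d)$ for all $d\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\epsilon_i=0$ for $i\in I$, and choose distinct rational numbers $\epsilon_j\in(0,1)$ for $j\notin I$. Give $x^kg_i$ the degree $k-\nu_i+\epsilon_i$. Then (1) is clear. The line $\ker x\cap J_i$ has degree $\mu_i-1+\epsilon_i$. These numbers are distinct, which gives (2).

The map $A\mapsto(Av,[A,x])$ from $\gl(V)$ to $V\oplus\gl(V)$ respects the $\Gamma$-grading, up to a shift by $\gamma$ on the second summand. So it suffices to prove (3) with the $\Gamma$-grading forgotten. Let $\zg$ be the centralizer of $x$ in $\gl(V)$. It is spanned by the maps $J_i\to J_j$ with $g_i\mapsto x^kg_j$ and $k\ge\max(0,\lambda_j-\lambda_i)$. By Lemma~\ref{normal}(2), the degree of such a map is at least
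\[ \max(\nu_i-\nu_j,\ \mu_j-\mu_i)+\epsilon_j-\epsilon_i>-1. \]
Under the trace form, the cokernel of $A\mapsto[A,x]$ in degree $d+1$ is dual to $\zg(-d-1)$. It therefore vanishes for $d\ge0$. Moreover, the maps \eqref{move} show that $\zg v$ contains $\bigoplus_jx^{\nu_j}J_j=\bigoplus_{d\ge0}V(d)$. Thus $\zg(d)v=V(d)$ for $d\ge0$, and (3) follows.
\end{proof}

\subsection{}
We prove Theorem~\ref{cyclic} by induction on $\dim V$, for all $\Gamma$ and $\gamma$ at once. Let $V\ne0$ and choose a grading as in Lemma~\ref{grading}. The pair $(L,M(0))$ is again of the form \eqref{graded}, for the group $\Gamma\times\QM$ and the element $(\gamma,1)$. By Proposition~\ref{reduce}, we may therefore assume that $\gamma$ has infinite order and that $\dim(\ker x\cap V_\alpha)\le1$ for all $\alpha$.

The group $Q$ is the stabilizer of flags $0=F^\alpha_0\subsetneq F^\alpha_1\subsetneq\dots\subsetneq F^\alpha_{k_\alpha}=V_\alpha$. Since $\gamma\ne0$, the weights of a maximal torus of $Q$ on $M$ are distinct, so $H$ is spanned by basis vectors and matrix units. Stability under $Q$ then shows that $H$ is the sum of some $F^0_j$ and of subspaces of the form $\Hom(V_\alpha/F^\alpha_{a-1},F^{\alpha+\gamma}_b)$. Hence $X=X_G(m,H)$ is the variety of collections of flags $(W^\alpha_a)$ such that
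\begin{equation}\label{cond}
v\in W^0_j,\qquad x(W^\alpha_a)\subset W^{\alpha+\gamma}_{h_\alpha(a)}\quad(1\le a\le k_\alpha),
\end{equation}
for some nondecreasing functions $h_\alpha$. If $j=0$, then either $X$ is empty, or $v=0$ and we can replace $j$ by $k_0$. So we may assume that $j\ge1$ whenever $V_0\ne0$.

Let $S$ be the set of $\alpha$ with $V_\alpha\ne0$ and $h_\alpha(1)=0$. It is finite, and it contains every $\alpha$ with $V_\alpha\ne0=V_{\alpha+\gamma}$. As $\gamma$ has infinite order, $S$ is nonempty, and there is an $\alpha\in S$ with $\alpha-\gamma\notin S$. Put $K=\ker x\cap V_\alpha$.

At every point of $X$ we have $0\ne W^\alpha_1\subset K$. So if $X$ is nonempty, then $K$ is a line and $W_1^\alpha=K$ throughout $X$. By the choice of $\alpha$ and $j$, every subspace of $V_\alpha$ on the right-hand side of a condition in \eqref{cond} contains $K$. Each condition is therefore equivalent to its image in $V/K$. Passing to the quotient identifies $X$ with a Hessenberg variety of the induced pair on $V/K$, which is paved by induction. \qed

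\subsection{}
We now prove Theorem~\ref{main}. The reduction to generalized eigenspaces is of the kind used in \cite{Ty,Pr}. Place the generalized eigenspaces of $x$ in distinct integer degrees $d\le0$, with $v\in V(0)$, and put $M(d)=V(d)\oplus\g(d)$. For $d>0$ we have $V(d)=0$, and $\operatorname{ad}x$ is invertible on $\g(d)$. By Proposition~\ref{reduce}, it suffices to treat $L=\prod_dGL(V(d))$ acting on $V(0)\oplus\g(0)$. This is the setting \eqref{graded} with $\Gamma=\ZM$ and $\gamma=0$.

Write $x=\sigma+y$, with $\sigma$ central in $\g(0)$ and $y$ nilpotent. Let $H=H'\oplus H''$ be stable under a parabolic subgroup of $L$, and let $B$ be a Borel subgroup of that parabolic. Suppose that $X_L((v,x),H)$ is nonempty. Then $\{gB\in L/B\mid g^{-1}xg\in H''\}$ is a nonempty projective variety, on which the connected commutative group $\FM[x]^\times$ acts. At a fixed point, $g^{-1}xg\in H''$ is triangular with diagonal part $\sigma$. Since $H''$ is stable under the diagonal torus, $\sigma\in H''$. It follows that $X_L((v,x),H)=X_L((v,y),H)$, and Theorem~\ref{cyclic} applies. \qed

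\section{Failure for Two Vectors}

\subsection{}
If $r+s\le1$, the assertion of Theorem~\ref{sharp} is Theorem~\ref{main}, applied to $V$ or to $V^*$. For the converse, we may dualize and may take superfluous vectors and covectors to be zero. So only $(r,s)=(2,0)$ and $(r,s)=(1,1)$ need to be considered. Both examples use the same curve.

For $f=t^5+c_4t^4+c_3t^3+c_2t^2+c_1t$, let $C_f$ be the variety of polynomials $p=t^2-at-b$ such that $f$ is congruent to a constant modulo $p$.

\begin{lem}
For a suitable $f$, the curve $C_f$ is irreducible of geometric genus one.
\end{lem}

\begin{proof}
The coefficients of $t$ in the remainders of $t,t^2,\dots,t^5$ modulo $p$ are $1$, $a$, $a^2+b$, $a^3+2ab$ and $a^4+3a^2b+b^2$. So $C_f$ has the equation
\[ b^2+(3a^2+2c_4a+c_3)\,b+a^4+c_4a^3+c_3a^2+c_2a+c_1=0. \]
Its discriminant with respect to $b$ is
\[ 5a^4+8c_4a^3+(4c_4^2+2c_3)a^2+4(c_3c_4-c_2)a+c_3^2-4c_1 . \]
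If the characteristic is not $2$, the last four coefficients can be prescribed freely. We choose them so that the discriminant is squarefree of degree $3$ or $4$. In characteristic $2$, take $f=t^5+t^2$. The substitution $a=1/u$, $b=a^2z$ then gives the smooth cubic $z^2+z+1=u^3$.
\end{proof}

Fix such an $f$. In each case we construct a Hessenberg variety $X$, an open subset $X^\circ\subset X$ and a surjective morphism $X^\circ\to C_f$. Some irreducible component of $X$ then dominates an elliptic curve, so it is not rational. But every irreducible component of a paved variety contains a cell as a dense open subset. Hence $X$ has no affine paving.

Put $n=\dim V$, and let $E_k$ be the span of $1,t,\dots,t^{k-1}$.

\subsection{}
For two vectors, let $V=\FM[t]/(t^n)$, let $x$ be multiplication by $t$, and take the vectors $1$ and $f$. Let $X$ be the variety of complete flags such that
\[ 1,f\in W_4,\qquad x(W_i)\subset W_{i+1}\ \text{ for } i=1,2 \text{ and for } 6\le i<n . \]
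Let $X^\circ$ be the open subset where $t^{n-1}\notin W_{n-1}$ and $W_1\not\subset E_3$.

Consider a point of $X^\circ$. Every linear form on $V$ sends $y$ to the coefficient of $t^{n-1}$ in $gy$, for some $g\in V$. Since $t^{n-1}\notin W_{n-1}$, we get $W_{n-1}=g^{-1}E_{n-1}$ with $g$ a unit. The inclusions $W_i\subset W_{i+1}\cap x^{-1}(W_{i+1})$ now give $W_i=g^{-1}E_i$ for all $i\ge6$, by descending induction. As $1,f\in W_6$, both $g$ and $gf$ lie in $E_6$. The product $gf$ has degree at most $10<n$, so no truncation occurs, and $g$ must be constant. Thus $W_6=E_6$.

Let $w$ span $W_1$. Since $w,tw,t^2w\in E_6$ and $w\notin E_3$, we may take $w$ monic of degree $3$. Then $W_3=wE_3$ and $W_4=wE_3+\FM$. The condition $f\in W_4$ says that $f=pw+c$, with $c$ constant and $p$ monic quadratic. Sending the flag to $p$, the quotient of $f$ by $w$, defines a morphism $X^\circ\to C_f$.

Conversely, any $p\in C_f$ gives such a factorization. It is the image of the flag with $W_i=wE_i$ for $i\le3$, $W_4=wE_3+\FM$, $W_i=E_i$ for $i\ge6$, and any intermediate $W_5$.

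\subsection{}
For a vector and a covector, let $V=V'\oplus V''$ with $V'=\FM[t]/(t^5)$. Let $x$ be multiplication by $t$ on $V'$ and zero on $V''$. Let $v\in V'$ be the class of $t^5f(1/t)$, which is a unit. Let $\phi$ be the coefficient of $t^4$ on $V'$, extended by zero. Let $X$ be the variety of complete flags such that
\[ v\in W_3,\quad \phi(W_1)=0,\quad x(W_1)\subset W_2,\quad x(W_2)\subset W_3,\quad x(V)\subset W_5 . \]
The first and last conditions force $W_5=V'$. Let $X^\circ$ be the open subset where $W_1$ is spanned by a unit $w$, normalized by $w(0)=1$.

On $X^\circ$ we have $w\in E_4$ and $W_3=wE_3$. So $v=qw$ in $V'$, with $q\in E_3$ and $q(0)=1$. The polynomials $qw$ and $t^5f(1/t)$ have degree at most $5$, and they differ by a multiple of $t^5$. Reversing coefficients shows that $p=t^2q(1/t)$ divides $f-c$ for a constant $c$. This defines a morphism $X^\circ\to C_f$. It is surjective, since any factorization of $f-c$ into a monic quadratic and a monic cubic can be reversed in the same way. This completes the proof of Theorem~\ref{sharp}. \qed

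\section{The Exotic Nilpotent Cone}

\subsection{}\label{exoticform}
Let $(v,x)\in V\oplus\sg$ with $x$ nilpotent. We first recall why there is a decomposition $V=U\oplus U^*$ into $x$-stable Lagrangians with $v\in U$ (cf.\ \cite{Ka,AH}).

The operator $x$ is self-adjoint, and the definition of $\sg$ implies that every cyclic $\FM[x]$-submodule is isotropic. Let $k$ be minimal with $x^k=0$, and choose $g,g'$ with $\langle x^{k-1}g,g'\rangle\ne0$. Then $\FM[x]g$ and $\FM[x]g'$ are in perfect duality, so their sum splits off orthogonally. This sum is free over $\FM[x]/(x^k)$. We can therefore choose $g$ and $g'$ again inside it, so that $\FM[x]g$ contains the corresponding component of $v$. Now continue in the orthogonal complement.

Apply Lemma~\ref{normal}, with $\Gamma=0$, to $(v,x|_U)$. The resulting bipartition $(\mu;\nu)$ is the type of $(v,x)$. We obtain $U=\bigoplus_i J_i$ and an orthogonal decomposition $V=\bigoplus_i V_i$, where $V_i=J_i\oplus J_i^*$.

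\subsection{}
Suppose that $c$ satisfies \eqref{bal}. Put
\[ a_i=\tfrac12(c-\delta_i)+\tfrac18\quad(i\in I),\qquad a_j=\tfrac18\quad(j\notin I),\qquad \eta=\tfrac12(c+1)+\tfrac18 . \]
Give $x^kg_i$ the degree $a_i+k-(\lambda_i-1)/2$, and give the dual basis of $U^*$ the opposite degrees. This defines a rational cocharacter of $G$. The degrees in $J_i$ and $J_i^*$ are centered at $a_i$ and $-a_i$ respectively. The operator $x$ has degree $1$, and $v$ has degree $\eta$. Put $M(d)=V(\eta+d)\oplus\sg(1+d)$.

The degrees in $U$ lie in $\frac12\ZM+\frac18$, and those in $U^*$ lie in $\frac12\ZM-\frac18$. Therefore
\[ L=\prod_dGL(U(d)),\qquad M(0)=U(\eta)\oplus\bigoplus_d\Hom(U(d),U(d+1)). \]
After a shift of degrees this is the setting \eqref{graded}, so $(v,x)$ is pavable for $L$ by Theorem~\ref{cyclic}. By Proposition~\ref{reduce}, the first assertion of Theorem~\ref{exotic} follows from the next lemma.

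\begin{lem}
For every $d>0$, the map $\g(d)\to M(d)$, $A\mapsto(Av,[A,x])$, is surjective.
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{ineq}
|a_i|+|a_j|\le1+\tfrac12|\lambda_i-\lambda_j|\qquad(i\ne j).
\end{equation}
The left side equals $\max(|a_i+a_j|,|a_i-a_j|)$. By \eqref{bal}, every $a_i$ exceeds $-\frac12$, so $a_i+a_j>-1$. If $i<j$ both lie in $I$, then
\[ a_i+a_j\le\tfrac12(\lambda_i-\lambda_j)+\tfrac14,\qquad |a_i-a_j|=\tfrac12|\delta_i-\delta_j|\le\tfrac12(\lambda_i-\lambda_j). \]
If $i\in I$ and $j\notin I$, then
\[ a_i+a_j\le\tfrac12|\lambda_i-\lambda_j|+\tfrac34,\qquad -\tfrac12\le a_i-a_j\le\tfrac12|\lambda_i-\lambda_j|+\tfrac12 . \]
The remaining case is clear.

Next we show that $[\g(d),x]=\sg(d+1)$. Both $\g$ and $\sg$ are sums of diagonal pieces, one for each $V_i$, and of copies of $\Hom(V_i,V_j)$ for $i<j$. These copies are embedded by $\psi\mapsto\psi-\psi^*$ and $\psi\mapsto\psi+\psi^*$ respectively, where $\psi^*$ is the adjoint. On $\Hom(V_i,V_j)$, the cokernel in degree $d+1$ is dual to the space of $\FM[x]$-linear maps $V_j\to V_i$ of degree $-d-1$. Any nonzero homogeneous $\FM[x]$-linear map $V_j\to V_i$ has degree at least $\frac12|\lambda_i-\lambda_j|-|a_i|-|a_j|$. This is at least $-1$ by \eqref{ineq}, so the cokernel vanishes for $d>0$.

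The $i$-th diagonal pieces of $\g$ and $\sg$ each consist of $\End(J_i)$ and two spaces of bilinear forms, lying in $\Hom(J_i,J_i^*)$ and $\Hom(J_i^*,J_i)$. The forms are symmetric for $\g$ and alternating for $\sg$. On $\End(J_i)$, the cokernel is dual to $\FM[x|_{J_i}]$, so it lies in degrees $\le0$. On each space of symmetric forms, the kernel consists of $\FM[x]$-linear maps between two Jordan blocks of size $\lambda_i$, so it has dimension at most $\lambda_i$. The target has dimension exactly $\lambda_i$ less than the source, so the map is surjective. This count also shows that every $\FM[x]$-linear map $J_i\to J_i^*$ belongs to $\g$.

Let $\zg$ be the centralizer of $x$ in $\g$. It remains to prove that $\zg(d)v=V(\eta+d)$. For $i\in I$, the $\FM[x]$-linear maps from $J_i$ to $J_i$ and to $J_i^*$ give $x^{\nu_i}V_i\subset\zg v$. Let $j\notin I$ with $\mu_j>0$, and choose $i$ as in Lemma~\ref{normal}(3). As in \eqref{move}, any vector in $x^{\nu_j}V_j$ equals $\psi(x^{\nu_i}g_i)$ for some $\FM[x]$-linear $\psi:V_i\to V_j$. It also equals $(\psi-\psi^*)v$, because $v$ has no component in $V_j$. Hence $\zg v$ contains $\bigoplus_ix^{\nu_i}V_i$.

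Finally, the degrees occurring in $V_i/x^{\nu_i}V_i$ are at most $|a_i|+\frac12(\delta_i-1)$. For $i\in I$ this number equals $\eta-1+|a_i|-a_i$, which is less than $\eta$. For $i\notin I$ it is at most $\eta$, by \eqref{bal}. So $\zg v$ contains all of $V$ in degrees greater than $\eta$.
\end{proof}

\subsection{}
To finish the proof of Theorem~\ref{exotic}, we check in each of the listed cases that no lower bound in \eqref{bal} exceeds an upper bound. Since $\mu$ and $\nu$ are both weakly decreasing, $|\delta_i-\delta_j|\le|\lambda_i-\lambda_j|$. For distinct $i,j\in I$, strictness improves this to $|\delta_i-\delta_j|\le|\lambda_i-\lambda_j|-2$.

If $v=0$ or $\ell=1$, there are no upper bounds. Let $\ell=2$ and $v\ne0$. If $I=\{1,2\}$, the only upper bound is $\nu_1-\mu_2$, which exceeds $\delta_1$ and $\delta_2$. If $I=\{i\}$ and $j$ is the other index, the only upper bound is $\delta_i+|\lambda_i-\lambda_j|+1$, which again exceeds $\delta_1$ and $\delta_2$.

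Suppose that $\lambda_1-\lambda_\ell\le3$. By the two estimates above, every lower bound is at most $\delta_i+1$ for every $i\in I$. Every upper bound is at least $\delta_i+1$ for some $i\in I$. So the type is balanced.

Any type not covered by these cases has $\ell\ge3$ and $\lambda_1\ge\lambda_\ell+4$, which forces $n\ge7$. \qed

\end{document}
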